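\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\nto}{\nrightarrow}
\newcommand{\lr}{\leftrightarrow}

\title{The extremal digraphs for the theorems of Ghouila-Houri and Meyniel --- A solution of a problem of Nash-Williams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1969 Nash-Williams posed the following problem.

\noindent\textbf{Problem.} \emph{Describe all strong non-Hamiltonian digraphs of order $n$ with minimum degree $n-1$.}

We solve it for the larger class of digraphs in which $d(x)+d(y)\ge 2n-2$ for all non-adjacent vertices $x,y$. We prove that a 2-strong digraph in this class is Hamiltonian if and only if it has a cycle factor and is not on a short explicit list. For digraphs with a cut vertex we give a recursive description. As a consequence, Hamiltonicity can be decided in polynomial time in the whole class.
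\end{abstract}

\section{Introduction}

All digraphs in this paper are finite and have no loops or multiple arcs, and all paths and cycles are directed. Our starting point is a pair of classical sufficient conditions for the existence of a Hamiltonian cycle.

\begin{theorem}[Ghouila-Houri \cite{GH}]\label{t:GH}
A strong digraph of order $n\ge2$ with minimum degree at least $n$ is Hamiltonian.
\end{theorem}

\begin{theorem}[Meyniel \cite{Me}]\label{t:Me}
A strong digraph of order $n\ge 2$ in which $d(x)+d(y)\ge 2n-1$ for all non-adjacent vertices $x,y$ is Hamiltonian.
\end{theorem}

Both bounds are sharp, and we want to know all the digraphs which show this.

\begin{definition}
A digraph of order $n$ satisfies condition $(M_0)$ if $d(x)+d(y)\ge 2n-2$ for every pair of non-adjacent vertices $x,y$.
\end{definition}

\begin{problem}\label{p:NW}
{\rm (a) (Nash-Williams \cite{NW})} Describe all strong non-Hamiltonian digraphs of order $n$ with minimum degree $n-1$.

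{\rm (b) (Darbinyan \cite{D82})} Describe all strong non-Hamiltonian digraphs satisfying $(M_0)$.
\end{problem}

Part (a) is contained in part (b). The main step made so far is the following theorem, due to Thomassen for minimum degree $n-1$ and to Darbinyan in general.

\begin{theorem}[\cite{Th,D82}]\label{t:TD}
Let $C$ be a longest cycle in a strong non-Hamiltonian digraph $D$ satisfying $(M_0)$. Then any two vertices outside $C$ are adjacent, and every strong component of $D-V(C)$ is complete.
\end{theorem}

This theorem and its refinements in \cite{Th,D82} give necessary conditions, but they do not tell us which digraphs are non-Hamiltonian (see the account in \cite{D24}). Complete lists were known under stronger hypotheses. Thomassen \cite{Th} and Darbinyan \cite{D11} found them when, in addition to minimum degree $n-1$, all in- and out-degrees are at least $n/2-1$. Zhang, Zhang and Wen \cite{ZZW} found them when $d^+(x)+d^-(y)\ge n-1$ for all distinct $x,y$ with $xy\notin A(D)$.

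Higher connectivity alone does not help. Thomassen conjectured that $D_5$ and $D_7$ (defined below) are the only non-Hamiltonian 2-strong $(n-1)$-regular digraphs \cite[Conjecture 1.4.1]{BT}, but Darbinyan constructed non-Hamiltonian digraphs of minimum degree $n-1$ and arbitrarily large connectivity (see \cite{D20}). In \cite{D20} he also proved the conjecture of Manoussakis \cite{Ma} that a 2-strong digraph is Hamiltonian if the four degrees of any two distinct non-adjacent pairs sum to at least $4n-3$. He noted that the bound $4n-4$ does not even force a cycle factor. We show that, under $(M_0)$, a missing cycle factor is almost the only obstruction. To state this we need two families.

\begin{definition}
A digraph belongs to $\mathcal H$ if its vertex set can be partitioned into sets $Y,Z,S,T$ ($S$ and $T$ may be empty) such that $|Y|=|Z|+1\ge2$, there is no arc from $S$ to $T$, and $N^+(y)=Z\cup S$ and $N^-(y)=Z\cup T$ for every $y\in Y$.
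\end{definition}

\begin{definition}
The family $\mathcal E$ consists of the following digraphs.
\begin{itemize}
\item[(i)] For $r\ge1$, the digraph $D_5(r)$, with none, one or both of the arcs $ab,ba$ added. Here $D_5(r)$ consists of a complete digraph of order $r$, all of whose vertices form 2-cycles with two further vertices $a$ and $b$, together with the cycles $xax'bx$ and $xx'x$ through two more vertices $x,x'$. We write $D_5=D_5(1)$.
\item[(ii)] The digraph $D_6$, with or without the arc $ba$ added. Here $D_6$ has vertices $y,x,x',a,q,b$, and
\begin{gather*}
N^+(y)=\{a,q,b\},\quad N^+(a)=\{x,x',q\},\quad N^+(q)=\{y,x',b\},\\
N^+(x)=\{a,x'\},\quad N^+(b)=\{x,y\},\quad N^+(x')=\{x,b\}.
\end{gather*}
\item[(iii)] The digraph $D_7$. It has vertices $y,x_1,x_2,x_3,q_1,q_2,q_3$ and, with indices modulo $3$, the arcs $x_i\lr x_{i+1}$, $y\lr q_i$, $x_i\to q_i\to x_{i+1}$ and $q_i\to q_{i+1}$.
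\end{itemize}
\end{definition}

The members of $\mathcal E$ are 2-strong, satisfy $(M_0)$ and have cycle factors. The small ones already occur as exceptions in \cite{Th,D11}. Our main result is the following.

\begin{theorem}\label{t:main}
Let $D$ be a 2-strong digraph satisfying $(M_0)$. Then $D$ is non-Hamiltonian if and only if $D\in\mathcal H\cup\mathcal E$. In particular, $D$ is Hamiltonian if and only if it has a cycle factor and $D\notin\mathcal E$.
\end{theorem}

For $r\ge2$ the digraphs in (i) are not 3-strong and have minimum degree less than $n-1$. Hence we obtain the following corollary.

\begin{corollary}
Let $D$ be a digraph of order $n\ge8$ with a cycle factor. If $D$ is 2-strong and has minimum degree at least $n-1$, or if $D$ is 3-strong and satisfies $(M_0)$, then $D$ is Hamiltonian.
\end{corollary}

Two complete digraphs sharing one vertex show that Theorem \ref{t:main} fails for digraphs with a cut vertex. For these our description is recursive.

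\begin{definition}
A \emph{split} of $D$ is a partition $(S,v,T)$ of $V(D)$ into a vertex $v$ and non-empty sets $S,T$ with no arc from $S$ to $T$. For $X\subseteq S$, let $D_S(X)$ be obtained from $D\langle S\cup\{v\}\rangle$ by changing the out-neighbourhood of $v$ to $S\setminus X$. For $X'\subseteq T$, let $D^T(X')$ be obtained from $D\langle T\cup\{v\}\rangle$ by changing the in-neighbourhood of $v$ to $T\setminus X'$.

A \emph{barrier} is a pair $(X,X')$ of non-empty complete sets $X\subseteq S$, $X'\subseteq T$ such that, for all $x\in X$ and $x'\in X'$,
\begin{align*}
N^-(x)\cap T&=T\setminus X', & d(x,S\cup\{v\})&=|S|+|X|,\\
N^+(x')\cap S&=S\setminus X, & d(x',T\cup\{v\})&=|T|+|X'|.
\end{align*}
\end{definition}

\begin{theorem}\label{t:split}
Let $D$ be a strong digraph satisfying $(M_0)$, and let $(S,v,T)$ be a split of $D$. Then $D_S(\emptyset)$ and $D^T(\emptyset)$ satisfy $(M_0)$, and so do $D_S(X)$ and $D^T(X')$ for every barrier $(X,X')$. Moreover, $D$ is non-Hamiltonian if and only if
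\begin{itemize}
\item[(a)] $D_S(\emptyset)$ or $D^T(\emptyset)$ is non-Hamiltonian, or
\item[(b)] for some barrier $(X,X')$, both $D_S(X)$ and $D^T(X')$ are non-Hamiltonian.
\end{itemize}
\end{theorem}

The digraphs in (a) and (b) are smaller than $D$. Thus every non-Hamiltonian digraph satisfying $(M_0)$ is built, by the two operations of Theorem \ref{t:split}, from non-strong digraphs and members of $\mathcal H\cup\mathcal E$. This solves both parts of Problem \ref{p:NW}. The description can also be tested efficiently.

\begin{theorem}\label{t:alg}
There is a polynomial-time algorithm which decides whether a digraph satisfying $(M_0)$ is Hamiltonian.
\end{theorem}

For undirected graphs, Hamiltonicity can be decided in polynomial time at any fixed distance below Dirac's bound (see \cite{JKN}, and \cite{FGSS} for related questions on digraphs). This suggests the next step.

\begin{problem}
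Is Hamiltonicity decidable in polynomial time, for every fixed $k\ge3$, in digraphs with $d(x)+d(y)\ge 2n-k$ for all non-adjacent $x,y$?
\end{problem}

\section{Terminology and notation}

For standard terminology we follow \cite{BG}. We write $x\to y$ if $xy$ is an arc, $x\nto y$ if it is not, and $x\lr y$ if $x\to y\to x$. For sets, $X\to Y$ means that $x\to y$ for all $x\in X$ and $y\in Y$. A \emph{non-neighbour} of $y$ is a vertex other than $y$ which is not adjacent to $y$. The number of arcs between $x$ and a set $X$, in either direction, is $d(x,X)$, and $d(x)=d(x,V(D))$. The subdigraph induced by $X$ is $D\langle X\rangle$. The set $X$ is \emph{complete} if $x\lr y$ for all distinct $x,y\in X$.

A digraph of order at least $3$ is \emph{2-strong} if it is strong after the deletion of any one vertex, that is, if it has no split. A \emph{cycle factor} is a set of disjoint cycles covering all vertices. Cycles of length two are allowed. The \emph{converse} of a digraph is obtained by reversing every arc.

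On a path or cycle $C$, the successor and predecessor of $c$ are $c^+$ and $c^-$, and $C[c,c']$ is the subpath from $c$ to $c'$. We often identify a path with its vertex set, and we denote concatenation by juxtaposition. A vertex $v$ can be \emph{inserted} into $C$ if $c\to v\to c^+$ for some arc $cc^+$ of $C$. A \emph{bypass} of a cycle $C$ is a path of length at least two from $c\in C$ to another vertex $c'\in C$, with no inner vertex on $C$. Its \emph{gap} is the set of inner vertices of $C[c,c']$.

\section{Auxiliary known results}

The first lemma follows by pairing the possible arcs $u_iv$ and $vu_{i+1}$.

\begin{lemma}[\cite{BoT}]\label{l:ins}
Let $P=u_1\dots u_p$ be a path, $p\ge1$, and let $v\notin P$ be a vertex which cannot be inserted into $P$. Then $d(v,P)\le p+1$. Equality holds if and only if $u_p\to v\to u_1$ and, for each $i<p$, exactly one of $u_iv$ and $vu_{i+1}$ is an arc.
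\end{lemma}

In the case of equality we say that $v$ is \emph{tight} on $P$. The second lemma is the usual translation of cycle factors into bipartite matchings.

\begin{lemma}[see \cite{BG}]\label{l:hall}
A digraph has a cycle factor if and only if $|\bigcup_{x\in X}N^+(x)|\ge|X|$ for every set $X$ of vertices. This can be tested in polynomial time.
\end{lemma}

\section{Preliminaries}

\begin{lemma}\label{l:nonham}
No member of $\mathcal H$ has a cycle factor, and no member of $\mathcal E$ is Hamiltonian.
\end{lemma}

\begin{proof}
In a member of $\mathcal H$, all out-neighbours of $Y\cup S$ lie in the smaller set $Z\cup S$, so Lemma \ref{l:hall} applies.

A Hamiltonian cycle of $D_5(r)+\{ab,ba\}$ would contain a path between $a$ and $b$ whose inner vertices are exactly $x$ and $x'$. There is no such path.

Suppose that $D_6+ba$ has a Hamiltonian cycle. If it contains $xx'$, then it is forced to contain $x'b$, $ax$, $yq$ and $ba$, in this order, and $xx'bax$ closes too early. So it contains $xa$. It cannot contain $aq$ together with $qy$ or $qb$, since then no arc is left to enter $x'$. Hence it does not contain $qy$. It is now forced to contain $by$, $x'x$, $qb$ and $aq$, a contradiction.

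A Hamiltonian cycle of $D_7$ contains a path $q_iyq_j$. Let $q_h$ be the third $q$-vertex. If $q_h$ is next to this path on the cycle, then the cycle contains $x_hq_hq_{h+1}yq_{h+2}x_h$ or $x_{h+1}q_{h+1}yq_{h+2}q_hx_{h+1}$, which is too short. Otherwise it contains $x_iq_iyq_jx_{j+1}$ and $x_hq_hx_{h+1}$. If $j=i-1$, the first of these is closed. If $j=i+1$, together they form a cycle which misses $x_{i+1}$.
\end{proof}

\emph{From now until the end of Section 5, $D$ is a 2-strong non-Hamiltonian digraph of order $n$ satisfying $(M_0)$.}

Every longest cycle $C$ has a bypass: take an arc $cy$ leaving $C$ and a shortest path from $y$ to $C$ in $D-c$. Let $g\ge1$ be the smallest size of a gap, taken over all longest cycles and all their bypasses.

The next lemma is essentially part of the structure theorems of \cite{Th,D82}. We include a short proof of the form we need. The exchange of a vertex for a non-neighbour, Lemma \ref{l:chord}(i) and the first half of Claim \ref{c:one} also have counterparts in \cite{D82}. The new step is to control the case in which two non-neighbours of a vertex are adjacent to each other.

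\begin{lemma}\label{l:str}
Let $C$ be a longest cycle having a bypass with gap $G$, where $|G|=g$. Let $P=C-G=u_1\dots u_p$ and $R=V(D)\setminus V(C)$. Let $K$ be the strong component of $D\langle R\rangle$ containing the second vertex of the bypass. Then:
\begin{itemize}
\item[(i)] $G$ and $K$ are complete, there is no arc between them, and $|K|\le g$.
\item[(ii)] Every vertex of $G\cup K$ is tight on $P$. All vertices of $G$ have the same in- and out-neighbours on $P$, and so do all vertices of $K$.
\item[(iii)] $R\setminus K$ is partitioned into sets $R^+,R^-$ with $R^+\to G\cup K\to R^-$. There is no other arc between $G\cup K$ and $R\setminus K$, and no arc from $R^-$ to $R^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in G$ and $y\in K$. Suppose that $x$ and $y$ are joined by an arc, or by a path of length two with middle vertex in $R$. Using $K$ and the given bypass, we then find a bypass from $u_p$ to $x$ or from $x$ to $u_1$. Its gap is smaller than $G$, which is impossible. Hence $x$ and $y$ are non-adjacent, and for every $e\in R\setminus\{y\}$,
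\begin{equation}\label{e:two}
\text{at most one of $xe,ey$ and at most one of $ye,ex$ is an arc.}
\end{equation}

Insert vertices of $G$ into $P$, one at a time, as long as possible. The set $U$ of vertices left over is non-empty, since otherwise the extended path and the bypass form a cycle longer than $C$. Let $x\in U$ and $y\in K$. As $y$ cannot be inserted into $P$, \eqref{e:two} and Lemma \ref{l:ins} give
\[
d(x)+d(y)\le 2(|R|-1)+(p+1)+(p+g-|U|+1)+2(|U|-1)=2n-2-(g-|U|).
\]
By $(M_0)$ we have $U=G$, and all these estimates are equalities. So $G$ is complete, all vertices of $G\cup K$ are tight on $P$, and \eqref{e:two} holds with ``exactly'' in place of ``at most''. Taking $e\in K$ shows that $K$ is complete. Since $P$ and $K$ span a cycle, $|K|\le g$. This proves (i).

If two vertices of $K$, or two vertices of $G$, had different in- or out-neighbours on $P$, then by tightness we could insert a Hamiltonian path of that set into $P$. Closing the resulting path through the other set would give a cycle longer than $C$. This proves (ii).

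Let $e\in R\setminus K$ and $y\in K$, and suppose that they are non-adjacent. Then $e\lr x$ for all $x\in G$. If $g\ge2$, then $e$ can be inserted into $C$. If $g=1$, say $G=\{x\}$, then $Pyu_1$ is a longest cycle with the bypass $u_pxu_1$ and gap $\{y\}$. The strong component of $x$ outside this cycle contains $e$, contrary to (i). So $e$ and $y$ are adjacent, and by exactly one arc since $e\notin K$. By the equality in \eqref{e:two}, $e$ is joined to every $x\in G$ in the same way as to $y$. Finally, an arc from $R^-$ to $R^+$ would put its ends in $K$.
\end{proof}

Fix $C,G,K,R^+,R^-$ as in Lemma \ref{l:str}. Let $F$ be obtained from $D$ by contracting each of $G$ and $K$ to a single vertex, again called $G$ and $K$. Thus $F=D$ if $g=1$. Put $H=F-(R^+\cup R^-)$. Let $W$ be the smallest set of vertices of $H$ which contains $K$ and contains every non-neighbour in $H$ of each of its members. In particular $G\in W$, and every vertex of $W$ has a non-neighbour.

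\begin{lemma}\label{l:W}
\begin{itemize}
\item[(i)] No cycle of $F$ contains all vertices of $H$.
\item[(ii)] If $y\in W$, then $H-y$ is Hamiltonian and $d_H(y)=|V(H)|-1$. Moreover, $R^+\to y\to R^-$, and there is no other arc between $y$ and $R^+\cup R^-$.
\item[(iii)] If $g\ge2$, then $G$ is the only non-neighbour of each vertex of $W\setminus\{G\}$. If $|K|\ge2$, then $W=\{G,K\}$.
\end{itemize}
\end{lemma}

\begin{proof}
A cycle as in (i) would give a cycle of $D$ containing $V(C)\cup K$. By Lemma \ref{l:str}, (ii) holds for $G$ and $K$.

Suppose that $g=1$, that (ii) holds for $y$, and that $x$ is a non-neighbour of $y$. A Hamiltonian cycle of $H-y$ is a longest cycle of $D$. It has $d_H(y)$ arcs and $y$ cannot be inserted into it, so for each of its arcs $cc^+$ exactly one of $cy,yc^+$ is an arc. Hence $x^-yx^+$ is a bypass with gap $\{x\}$, and Lemma \ref{l:str} gives (ii) for $x$. By induction, (ii) holds on all of $W$.

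Suppose that $g\ge2$. The vertex $K$ has no non-neighbour on $P$, since by tightness such a vertex would be a gap of size one. Let $z\in P$ be a non-neighbour of $G$. Then $z^-\to G\to z^+$. Replace $z$ on $P$ by a Hamiltonian path of $G$, and close the path through $K$. This gives a cycle of $D$ of length $p-1+g+|K|$. Hence $|K|=1$, and this is a longest cycle with the bypass $z^-zz^+$ and gap $G$. Apply Lemma \ref{l:str} to it. The strong component of $z$ is $\{z\}$, because all vertices of $R^+\cup R^-$ are adjacent to $G$. So (ii) holds for $z$. As before, $z$ has no non-neighbour other than $G$. This proves (ii) and (iii).
\end{proof}

For $y\in W$, a \emph{$y$-cycle} is a Hamiltonian cycle of $H-y$. By Lemma \ref{l:W},
\begin{equation}\label{e:T}
\text{for every arc $cc^+$ of a $y$-cycle, exactly one of $c\to y$ and $y\to c^+$ holds.}
\end{equation}
Define the \emph{label} $\ell_y(cc^+)$ to be $1$ in the first case and $0$ in the second. Along a $y$-cycle, the label drops from $1$ to $0$ exactly at the non-neighbours of $y$. It rises from $0$ to $1$ exactly at the vertices $c$ with $c\lr y$. Hence these two kinds of vertices alternate, and no two non-neighbours of $y$ are consecutive.

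If $x$ is a non-neighbour of $y$, then $x^-\to y\to x^+$. Putting $y$ in the place of $x$ therefore turns the $y$-cycle into an $x$-cycle. We call this \emph{exchanging $x$ for $y$}. We also note that, for $y\in W$ and $c\in V(H)$,
\begin{equation}\label{e:R}
\begin{gathered}
\text{if $c$ has an out-neighbour in $R^+$, then $c\to y$;}\\
\text{if $c$ has an in-neighbour in $R^-$, then $y\to c$.}
\end{gathered}
\end{equation}
Indeed, suppose that $c\to e\in R^+$ and $c\nto y$. Then $c\ne y$, and replacing the arc $cc^+$ of a $y$-cycle by $ceyc^+$ contradicts Lemma \ref{l:W}(i). The second statement is dual.

\begin{lemma}\label{l:chord}
Let $x,y\in W$ be non-adjacent, and let $xu_1\dots u_px$ be a $y$-cycle.
\begin{itemize}
\item[(i)] If $i+2\le j$, $u_i\nto x$ and $y\nto u_j$, then $u_i\nto u_j$.
\item[(ii)] There are $i<j$ such that $u_i\to x$ and $y\to u_j$.
\end{itemize}
Both statements also hold with $x$ and $y$ interchanged.
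\end{lemma}

\begin{proof}
The situation is symmetric, since $yu_1\dots u_py$ is an $x$-cycle.

(i) By \eqref{e:T}, $x\to u_{i+1}$ and $u_{j-1}\to y$. If $u_i\to u_j$, then
\[
x\,u_{i+1}\dots u_{j-1}\,y\,u_1\dots u_i\,u_j\dots u_p\,x
\]
is a Hamiltonian cycle of $H$.

(ii) Let $u_i$ be the first in-neighbour of $x$, and suppose that $y\nto u_j$ for all $j>i$. By (i), \eqref{e:R} and Lemma \ref{l:str}(iii), there is no arc from $\{y,u_1,\dots,u_{i-1}\}\cup R^-$ to $\{x,u_{i+1},\dots,u_p\}\cup R^+$. So $F-u_i$ is not strong. By Lemma \ref{l:W}(iii), every vertex of $F$ obtained by a non-trivial contraction is $x$ or $y$. Hence $u_i$ is a vertex of $D$ and $D-u_i$ is not strong, a contradiction.
\end{proof}

The following lemma is our main tool. Whenever $xAx'Bx$ is a cycle, we denote the first and last vertices of the path $A$ by $a,a^*$, and those of $B$ by $b,b^*$.

\begin{lemma}\label{l:pair}
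Let $x,x'$ be distinct non-neighbours of $y\in W$, and let $xAx'Bx$ be a $y$-cycle. Then
\begin{equation}\label{e:ends}
x\nto x'\iff a^*\to x\iff x'\to a,\qquad x'\nto x\iff x\to b\iff b^*\to x'.
\end{equation}
Moreover, on every arc of $A$:
\begin{itemize}
\item[(i)] $\ell_{x'}\le\ell_x$;
\item[(ii)] if $x\nto x'$, then $\ell_{x'}\le\ell_y\le\ell_x$;
\item[(iii)] if $x'\nto x$, then $\ell_{x'}=\ell_x$.
\end{itemize}
The same holds on $B$ with $x$ and $x'$ interchanged.
\end{lemma}

\begin{proof}
We have $\{a^*,b^*\}\to y\to\{a,b\}$. Applying \eqref{e:T} to the $x$-cycle $yAx'By$ and to the $x'$-cycle $xAyBx$ gives \eqref{e:ends}.

Let $cc^+$ be an arc of $A$. Call an ordering $(v_1,v_2,v_3)$ of $x,x',y$ \emph{admissible} if $v_1\to b$, $b^*\to v_2$ and $a^*\to v_3\to a$. For such an ordering, $\ell_{v_1}(cc^+)\le\ell_{v_2}(cc^+)$. Otherwise $c\to v_1$ and $v_2\to c^+$, and
\[
A[a,c]\;v_1\;B\;v_2\;A[c^+,a^*]\;v_3\;a
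\]
is a Hamiltonian cycle of $H$. The ordering $(x',x,y)$ is always admissible. By \eqref{e:ends}, so are $(x',y,x)$ and $(y,x,x')$ if $x\nto x'$, and so is $(x,x',y)$ if $x'\nto x$. This gives (i)--(iii).
\end{proof}

\section{Proof of Theorem \ref{t:main}}

By Lemma \ref{l:nonham}, it remains to show that the digraph $D$ of Section 4 belongs to $\mathcal H\cup\mathcal E$. Assume that $D\notin\mathcal H$. We first prove three claims about the non-neighbours of a vertex of $W$.

\begin{claim}\label{c:one}
Any two non-neighbours of a vertex $y\in W$ are adjacent.
\end{claim}

\begin{proof}
Suppose that two non-neighbours $x,x'$ of $y$ are non-adjacent. By Lemma \ref{l:W}(iii), $g=1$, so $F=D$. Let $Q=xAx'Bx$ be a $y$-cycle. By Lemma \ref{l:pair}(ii), $\ell_x=\ell_y$ on $A$ and on $B$. The two labels also agree on $a^*x'$ and on $x'b$. Hence $x$ and $y$ have the same in- and out-neighbours in $H$, and therefore in $D$. In particular, every other non-neighbour of $y$ is non-adjacent to $x$, and the same argument applies to it.

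Let $Y$ consist of $y$ and its non-neighbours. Put $Z=N^+(y)\cap N^-(y)$, $S=N^+(y)\setminus Z$ and $T=N^-(y)\setminus Z$. All vertices of $Y$ have the same in- and out-neighbours, and $|Z|=|Y|-1$ by the alternation along $Q$. Since $D\notin\mathcal H$, there is an arc $ct$ with $c\in S$ and $t\in T$. By \eqref{e:R} and Lemma \ref{l:str}(iii), both $c$ and $t$ lie on $Q$.

Now $\ell_y(t^-t)=1$ and $\ell_y(cc^+)=0$. So $t\ne c^+$, and some inner vertex $x''$ of $Q[t,c]$ belongs to $Y$. On the path $Q-x''$ the vertex $c$ precedes $t$. Since $c\nto x''$ and $y\nto t$, this contradicts Lemma \ref{l:chord}(i).
\end{proof}

\begin{claim}\label{c:two}
If $x,x'$ are distinct non-neighbours of $y\in W$, then $y$ is their only common non-neighbour.
\end{claim}

\begin{proof}
Let $z\ne y$ be another one. Take a $y$-cycle, and let $x^-,x^+$ be the vertices next to $x$ on it. They are different from $x'$ and $z$.

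Exchange $x'$ for $y$, and then $z$ for $x'$. We obtain a $z$-cycle containing $x^-xx^+$, so $x^-\to z\to x^+$. Starting again from the $y$-cycle, exchange $x$ for $y$, and then $z$ for $x$. We obtain a $z$-cycle containing $x^-yx^+$. Now \eqref{e:T} gives $z\nto y$ and $y\nto z$. Thus $x$ and $z$ are non-adjacent non-neighbours of $y$, contrary to Claim \ref{c:one}.
\end{proof}

\begin{claim}\label{c:three}
If $x,x'$ are distinct non-neighbours of $y\in W$, then $x\lr x'$.
\end{claim}

\begin{proof}
Suppose not. Choose $y\in W$ and non-neighbours $x',x$ of $y$ with $x'\to x$ and $x\nto x'$ so that $d^+_H(y)+d^+_H(x')$ is as small as possible. Let $xAx'Bx$ be a $y$-cycle. By Lemma \ref{l:pair},
\begin{gather}
a^*\to x,\qquad x'\to a,\qquad x\nto b,\qquad b^*\nto x',\label{e:five}\\
\ell_{x'}\le\ell_y\le\ell_x\ \text{ on }A,\qquad \ell_x=\ell_{x'}\ \text{ on }B.\label{e:six}
\end{gather}
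It follows that every out-neighbour of $x$ in $H$ is an out-neighbour of $x'$. As $x'\to x$, we get $d_H^+(x)<d_H^+(x')$.

Let $z\ne y$ be a non-neighbour of $x$. Then $z\to y$. Otherwise $y\to z$ by Claim \ref{c:one}, and the vertex $x$ with its non-neighbours $y,z$ would be a better choice. If $z\in A$, then $z\ne a^*$ and $\ell_y(zz^+)\le\ell_x(zz^+)=0$, contradicting $z\to y$. If $z\in B$ and $z\ne b$, then $z$ is an inner vertex of $B$, since $b^*\to x$. By \eqref{e:six} it is a non-neighbour of $x'$ too, contrary to Claim \ref{c:two}. So $z=b$ and $b\lr y$. We distinguish two cases.

\medskip\noindent\textbf{Case 1.} \emph{The only non-neighbour of $x$ is $y$.}

Then $\ell_x$ is non-decreasing along the path $Ax'B$. By Lemma \ref{l:chord}(ii), an in-neighbour $c$ of $y$ precedes an out-neighbour $t$ of $x$ on this path. Hence $\ell_x=0$ on all arcs up to $t$. Since $\ell_x(a^*x')=1$, we have $t\in A$. Now \eqref{e:six} gives $\ell_y(cc^+)=0$, a contradiction.

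\medskip\noindent\textbf{Case 2.} \emph{The non-neighbours of $x$ are $y$ and $b$, and $b\lr y$.}

Then $b\ne b^*$ and $x\to b^+$, so $b\nto x'$ by \eqref{e:six}. Exchanging $x$ for $y$, and then $b$ for $x$, gives the $b$-cycle
\[
Q=y\,A\,x'\,x\,B[b^+,b^*]\,y .
\]
Its arc $a^*x'$ shows that $a^*\to b$.

We first show that $x'$ has no in-neighbour on $B$. Suppose that it has one, and put $z=b^*$. By \eqref{e:five} and \eqref{e:six}, $\ell_x=1$ on some arc of $B$. As $\ell_x$ is non-decreasing on $B$, the last arc $z^-z$ has $\ell_x=\ell_{x'}=1$. So $z^-\ne b$, $z^-\to x'$ and $x'\nto z$. With \eqref{e:five} this shows that $z$ is a non-neighbour of $x'$. Exchanging $x'$ for $y$, and then $z$ for $x'$, gives a $z$-cycle containing the arc $yb$. Hence $z\to b$ or $y\to z$. In the first case, $b$ can be inserted into $Q$ between $z$ and $y$. In the second case,
\[
x\,B[b^+,z^-]\,x'\,A\,b\,y\,z\,x
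\]
is a Hamiltonian cycle of $H$. Both are impossible.

By Lemma \ref{l:chord}(ii), an in-neighbour $c$ of $x'$ precedes an out-neighbour $t$ of $y$ on the path $BxA$. By what we have just shown, and since $x\nto x'$, both lie on $A$. From \eqref{e:six} we get $\ell_y(cc^+)=\ell_x(cc^+)=1$, while $\ell_y(t^-t)=0$. So some inner vertex $x''$ of $A[c,t]$ is a non-neighbour of $y$. Since $\ell_x$ is non-decreasing on $A$, we have $x\nto x''$.

By Lemma \ref{l:pair}(iii), $\ell_{x''}=\ell_x$ on the part of the $y$-cycle strictly between $x''$ and $x$. This part contains the arcs $x'b$ and $bb^+$. Hence $b$ is a common non-neighbour of $x$ and $x''$, contrary to Claim \ref{c:two}.
\end{proof}

We can now determine $H$. Choose $y\in W$ with the largest number $k$ of non-neighbours.

Suppose that $k=1$. Let $x$ be the non-neighbour of $y$, and let $xu_1\dots u_px$ be a $y$-cycle. Both $\ell_x$ and $\ell_y$ are non-decreasing along $u_1\dots u_p$. So the last out-neighbour of $x$ is also its first in-neighbour, say $u_i$, and the same is true of some $u_j$ for $y$. Lemma \ref{l:chord}(ii) gives both $i<j$ and $j<i$. Hence $k\ge2$.

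Let $x_1P_1x_2P_2\dots x_kP_kx_1$ be a $y$-cycle, where $x_1,\dots,x_k$ are the non-neighbours of $y$ and indices are taken modulo $k$. Each $P_j$ contains exactly one vertex $q_j$ with $q_j\lr y$, and $y$ dominates the vertices of $P_j$ up to $q_j$. By Claim \ref{c:three}, the set $\{x_1,\dots,x_k\}$ is complete, and every non-neighbour of $x_i$ other than $y$ is one of $q_1,\dots,q_k$. By Claim \ref{c:two}, each $q_j$ is non-adjacent to at most one $x_i$.

Exchange $x_i$ for $y$, and read the labels $\ell_{x_i}$ on the arc entering $P_j$, on the arcs of $P_j$, and on the arc leaving $P_j$. This sequence begins with $0$ if $i=j$, and with $1$ otherwise. It ends with $1$ if $i=j+1$, and with $0$ otherwise. It is non-decreasing if $x_i$ is adjacent to $q_j$. We obtain the following facts.
\begin{itemize}
\item[(A)] If $i\notin\{j,j+1\}$, then $x_i$ and $q_j$ are non-adjacent.
\item[(B)] If $x_j$ is adjacent to $q_j$, then its sequence is constantly $0$. If $x_{j+1}$ is adjacent to $q_j$, then its sequence is constantly $1$.
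\item[(C)] If both $x_j$ and $x_{j+1}$ are adjacent to $q_j$, then $P_j$ is the single vertex $q_j$, by (B) and Lemma \ref{l:pair}(i). Moreover, $q_j\nto x_j$ and $x_{j+1}\nto q_j$.
\end{itemize}

\noindent\textbf{Case 1.} $k\ge3$.

By (A), each $q_j$ is non-adjacent to at least $k-2$ of the $x_i$. So $k=3$, and (C) applies to every $j$. Only the arcs between the $q_j$ remain to be found. Exchanging $x_{j+2}$ for $y$, and then $q_j$ for $x_{j+2}$, gives the $q_j$-cycle
\[
x_j\,x_{j+2}\,x_{j+1}\,q_{j+1}\,y\,q_{j+2}\,x_j .
\]
Since $x_{j+1}\nto q_j$ and $q_j\to y$, \eqref{e:T} gives $q_j\to q_{j+1}$ and $q_{j+1}\nto q_j$. Thus $H=D_7$.

\medskip\noindent\textbf{Case 2.} \emph{$k=2$, and each $x_i$ is adjacent to each $q_j$.}

By (C), $H$ is $D_5$ with $x=x_1$, $x'=x_2$, $a=q_1$, $b=q_2$, possibly with arcs between $a$ and $b$ added.

\medskip\noindent\textbf{Case 3.} \emph{$k=2$, and some $x_i$ is non-adjacent to some $q_j$.}

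We may assume that $j=1$. Passing to the converse digraph if necessary, we may also assume that $i=1$. This is harmless, since the map $y\lr x$, $x'\lr q$, $a\lr b$ takes each of $D_6$ and $D_6+ba$ to its converse. Write $x=x_1$, $x'=x_2$, $A=P_1$, $B=P_2$, $q=q_1$ and $q'=q_2$.

We show that
\begin{equation}\label{e:A}
A=aq,\qquad a\lr x,\qquad a\to x'.
\end{equation}
The vertex $x'$ is adjacent to $q$. By (B) and Lemma \ref{l:pair}(i), $\ell_{x'}=\ell_x=1$ on $A$. As $q$ is a non-neighbour of $x$, this forces $q=a^*\ne a$, $a\lr x$ and $a\to x'$. Suppose that $a^+\ne q$. Apply Lemma \ref{l:pair}(i) to the $x$-cycle $yAx'By$ and the non-neighbours $y,q$ of $x$. It gives $\ell_q(aa^+)\le\ell_y(aa^+)=0$, so $q\to a^+$. Then
\[
y\,q\,A[a^+,q^-]\,x\,a\,x'\,B\,y
\]
is a Hamiltonian cycle of $H$. This proves \eqref{e:A}.

Since $k=2$, the vertex $x$ is adjacent to $q'$. Suppose that $x'$ is not. Then the argument for \eqref{e:A}, with $x$ and $x'$ interchanged, gives $B=bq'$, $b\lr x'$ and $b\to x$. By exchanges we obtain the $q$-cycle $yaxx'bq'y$ and the $q'$-cycle $xaqybx'x$. From $b\to x$ we get $x\nto q'$, so the arc $xa$ of the $q'$-cycle shows that $q'\to a$. The arc $bq'$ of the $q$-cycle shows that $b\to q$ or $q\to q'$. Accordingly,
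\[
y\,q'\,a\,x\,x'\,b\,q\,y\qquad\text{or}\qquad y\,b\,x'\,x\,a\,q\,q'\,y
\]
is a Hamiltonian cycle of $H$, a contradiction.

So $x'$ is adjacent to $q'$, and $B$ is the single vertex $b=q'$ by (C). All arcs at $y$, $x$ and $x'$ are now known. In particular, $x'\nto q$ by (B). The $q$-cycle $yaxx'by$ gives $q\nto a$, $q\to b$ and $b\nto q$. Finally $a\nto b$, since otherwise $byqx'xab$ is a Hamiltonian cycle of $H$. Thus $H$ is $D_6$ or $D_6+ba$.

\medskip
In each of the three cases, no vertex of $H$ dominates all of $W$ or is dominated by all of $W$. This is clear for the vertices of $W$, and the only other vertices are $a$ and $b$ in Cases 2 and 3. For these, $x'\nto a$, $x\nto b$ and $b\nto x'$, while $a\nto x$ in Case 2 and $a\nto y$ in Case 3. By \eqref{e:R} and Lemma \ref{l:str}(iii), no arc leaves $R^-$ and no arc enters $R^+$. As $D$ is strong, both sets are empty, and $F=H$.

If $g=1$, then $D=H\in\mathcal E$. If $g\ge2$, then Lemma \ref{l:W}(iii) shows that $y=G$, that $|K|=1$ and that Case 2 holds. So $D$ is $D_5(g)$, possibly with arcs between $a$ and $b$ added. Theorem \ref{t:main} is proved. \qed

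\section{Proofs of Theorems \ref{t:split} and \ref{t:alg}}

\begin{proof}[Proof of Theorem \ref{t:split}]
Note that $2n-2=2|S|+2|T|$. Let $D'=D_S(X)$, where $X$ is empty or is the first set of a barrier $(X,X')$. In passing from $D$ to $D'$, every vertex of $S$ loses at most $|T|$ arcs. For a vertex of $X$ this holds because it loses $|T|-|X'|$ arcs from $T$ and at most one from $v$. So non-adjacent vertices of $S$ have degree sum at least $2|S|$ in $D'$.

Every non-neighbour of $v$ in $D'$ lies in $X$ and has degree at least $|S|+|X|-1$. As $D$ is strong, $v$ has an in-neighbour in $S$, so its degree in $D'$ is at least $|S|-|X|+1$. Thus $D'$ satisfies $(M_0)$. The statement for $T$ is dual.

Let $X_0$ be the set of first vertices of the Hamiltonian paths of $D\langle S\cup\{v\}\rangle$ which end at $v$. Let $X_0'$ be the set of last vertices of the Hamiltonian paths of $D\langle T\cup\{v\}\rangle$ which start at $v$. After leaving $v$, a Hamiltonian cycle of $D$ must pass through all of $T$ and then through all of $S$. So $D$ is Hamiltonian if and only if there is an arc from $X_0'$ to $X_0$. Also, $D_S(X)$ is non-Hamiltonian if and only if $X_0\subseteq X$, and dually for $D^T(X')$. Hence each of (a) and (b) implies that $D$ is non-Hamiltonian.

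Conversely, suppose that $D$ is non-Hamiltonian and (a) fails. Then $X_0$ and $X_0'$ are non-empty, and there is no arc between them. It suffices to show that $(X_0,X_0')$ is a barrier.

Let $x'\in X_0'$, and take a Hamiltonian path of $D\langle T\cup\{v\}\rangle$ from $v$ to $x'$. Write it as $LQ$, where $Q$ is its longest terminal subpath contained in $X_0'$. As long as the last vertex of $Q$ can be inserted into $L$, move it there. This process does not exhaust $Q$, because the last vertex of $L$ does not change and is not in $X_0'$. When it stops, let $y$ be the last vertex of $Q$ and let $j=|Q|$, so that $j\le|X_0'|$. By Lemma \ref{l:ins},
\[
d(y,T\cup\{v\})\le(|T|+1-j)+1+2(j-1)=|T|+j .
\]
Dually, there is $x\in X_0$ with $d(x,S\cup\{v\})\le|S|+|X_0|$. As $x$ and $y$ are non-adjacent,
\[
2|S|+2|T|\le d(x)+d(y)\le(|S|+|X_0|)+(|T|-|X_0'|)+(|T|+j)+(|S|-|X_0|).
\]
Hence $j=|X_0'|$, and all the estimates are equalities. In particular, no vertex was moved, so $y=x'$. Therefore $x'$ forms a 2-cycle with every other vertex of $X_0'$, it dominates $S\setminus X_0$, and $d(x',T\cup\{v\})=|T|+|X_0'|$. This holds for every $x'\in X_0'$, and the dual statements hold for every vertex of $X_0$. So $(X_0,X_0')$ is a barrier.
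\end{proof}

\begin{proof}[Proof of Theorem \ref{t:alg}]
We may assume that $D$ is strong. A digraph without a split is either 2-strong or of order at most two. If it satisfies $(M_0)$, it is decided in polynomial time by Theorem \ref{t:main} and Lemma \ref{l:hall}, since membership in $\mathcal E$ is easy to test.

Otherwise, choose a split $(S,v,T)$ with $\min\{|S|,|T|\}$ as small as possible. It can be found from the strong components of the digraphs $D-v$. Passing to the converse if necessary, assume that $|S|\le|T|$. Each barrier spans a connected component of the bipartite graph of non-adjacent pairs between $S$ and $T$. So the barriers are pairwise disjoint and can be listed in polynomial time.

We claim that $D_S(\emptyset)$ has no split, and that $D_S(X)$ has a split for at most three barriers $(X,X')$. Let $(S_1,v_1,T_1)$ be a split of one of these digraphs $D_S(X)$. If $v\notin S_1$, then $S_1$ is a proper subset of $S$ whose out-neighbours in $D$ all lie in $S_1\cup\{v_1\}$. This contradicts the choice of $S$. So $v\in S_1$. Hence $T_1\subseteq X$, and in particular $X\neq\emptyset$.

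Take $x\in T_1$. Its only possible in-neighbour in $S\setminus X$ is $v_1$, so in $D$ it has at most $|X|+1$ in-neighbours in $S\cup\{v\}$. Since $d(x,S\cup\{v\})=|S|+|X|$, it dominates all but at most one of the other vertices of $S\cup\{v\}$. Four barriers of this kind would give four vertices, each dominating at least two of the other three and each dominated by at most one of them. This is impossible, and the claim follows.

We can therefore decide $D_S(\emptyset)$ and all the digraphs $D_S(X)$ with at most three recursive calls. If $D_S(\emptyset)$ is non-Hamiltonian, then so is $D$. Otherwise the set $X_0$ of the previous proof is non-empty, so $D_S(X)$ is non-Hamiltonian for at most one barrier $(X,X')$. Let $D''=D^T(X')$ if there is such a barrier, and let $D''=D^T(\emptyset)$ if there is none. By Theorem \ref{t:split}, $D''$ satisfies $(M_0)$, and $D$ is Hamiltonian if and only if $D''$ is. This takes one more recursive call.

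Finally, the total number of calls on a digraph of order $t+1\ge 2$ is at most $t^3$. This follows by induction, since $1\le|S|\le|T|$ gives
\[
1+3|S|^3+|T|^3\le(|S|+|T|)^3 .
\]
Each call does a polynomial amount of other work, and the theorem is proved.
\end{proof}

\end{document}
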